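\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\overline{\partial}}
\newcommand{\GC}{G^{\bf C}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\nopagebreak\medskip}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\title{A short proof of the holomorphic quantization formula
in singular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the holomorphic quantization formula of Teleman and
Zhang for reductions near a possibly singular value of the moment map. It rests
on an $L^2$ estimate which follows from Stokes' formula. Neither the Witten
deformation nor the Kirwan--Ness stratification is used.
\end{abstract}

\head{\S 0. Introduction and the statement of main results}

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold, and let $L$ be a
holomorphic Hermitian line bundle on $M$ whose Chern connection satisfies
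$\frac{i}{2\pi}(\nabla^L)^2=\omega$. Let a compact connected Lie group $G$ act
holomorphically on $M$ and $L$, preserving the Hermitian metric. We identify its
Lie algebra ${\bf g}$ with ${\bf g}^*$ by an invariant inner product, and we
write $V$ also for the vector field generated by $V\in{\bf g}$. The moment map
$\mu:M\to{\bf g}^*$ is related to the infinitesimal action $L_V$ on sections of
$L$ by Kostant's formula:
$$L_V=\nabla^L_V-2\pi i\langle\mu,V\rangle,\qquad
d\langle\mu,V\rangle=\iota_V\omega.\eqno(0.1)$$

Let $a$ be a regular value of $\mu$, with coadjoint orbit ${\cal O}_a$. As in
[Z], we assume for simplicity that $G$ acts freely on $\mu^{-1}({\cal O}_a)$
(see Remark 2.2 for finite stabilizers). The reduction
$M_{G,a}=\mu^{-1}({\cal O}_a)/G$ is then a K\"ahler manifold, and $L$ induces a
holomorphic line bundle $L_{G,a}$ on it. We give a new proof of the following
theorem of Zhang [Z, Theorem 0.1], in which $0$ may be a singular value of $\mu$.
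The superscript $G$ denotes invariants.

\stmt{Theorem 0.1.} {\it Suppose that $\mu^{-1}(0)\neq\emptyset$. Then
$0\in{\bf g}^*$ has an open neighborhood ${\bf O}$ such that, for every regular
value $a\in{\bf O}$ with $\mu^{-1}(a)\neq\emptyset$ and every $p\geq0$,}
$$\dim H^{0,p}(M,L)^G=\dim H^{0,p}(M_{G,a},L_{G,a}).\eqno(0.2)$$

For $a=0$ and $p=0$ this goes back to Guillemin and Sternberg [GS]. Tian and
Zhang [TZ1, 2] obtained the inequality $\leq$ in all degrees. Two proofs of
equality are known to us. The algebraic proof of Teleman [T] (see also [W])
uses the structure of the Kirwan--Ness strata, and shows by spectral sequences
and a count of weights that the cohomology supported on each unstable stratum
has no invariants. The analytic proof, due to Braverman [Br] for $a=0$ and to
Zhang [Z] in general, uses the estimates of [TZ1] for the Witten deformation and
the spectral localization of Bismut and Lebeau. Both proofs have to examine
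the nonzero critical levels of $|\mu|^2$.

Those levels play no part here. Consider the case $a=0$. We show that
$$F_t(y)=\exp(it\mu(y))\,y,\qquad t\geq0,$$
is a diffeomorphism of $M$ which carries $\omega$ to another K\"ahler form
$\omega_t$ of $(M,J)$. It comes with an operator $P_t$ that transports invariant
$(0,p)$-forms without changing their Dolbeault class, and $P_tu$ is uniformly
bounded in the metric $\omega_t$. Since $\int\omega_t^p\wedge\omega^{n-p}$ does
not depend on $t$, the forms $P_tu$ are bounded in $L^2$ for the {\it fixed}
metric $\omega$. On the other hand, for suitable large $t$, the map $F_t$ spreads
any neighborhood of $\mu^{-1}(0)$ over nearly all of $M$. These two facts give
both the injectivity and the surjectivity of restriction to the quotient.

Several ingredients have earlier sources. The restriction map $r$ below is, up
to a positive factor, that of [Z], and the passage to $M\times{\cal O}_a$ is
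used in [TZ2], [Z] and [T]. The maps $F_t$ form the imaginary time flow of
$|\mu|^2/2$ in the sense of Mour\~ao and Nunes [MN]. The resulting rays of
K\"ahler metrics were studied for torus actions by Leung and Wang [LW], and on
$T^*G$ in [BHKMN]. We construct them by a K\"ahler version of Cheeger's
deformation [C]. Bounding an $L^2$ norm by a mixed volume is a familiar device
for holomorphic maps in complex dynamics (cf.\ [Di]), and taking the limit of
transported forms as currents is in the spirit of Harvey and Lawson [HL].
What we believe to be new is the use of the operators $P_t$, with their $L^2$
bound, to prove the quantization formula.

The same argument gives the second main result of [Z], for which $L$ is not
needed.

\stmt{Theorem 0.2.} {\it For every regular value $a$ of $\mu$ with
$\mu^{-1}(a)\neq\emptyset$ and every $p\geq0$,}
$$\dim H^{0,p}(M,{\bf C})=\dim H^{0,p}(M_{G,a},{\bf C}).\eqno(0.3)$$

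Section 1 treats regular reduction at $0$, with coefficients in a vector bundle.
Section 2 deduces Theorems 0.1 and 0.2.

\head{\S 1. A quantization formula for regular reduction}

We state the result in a), and recall the restriction map in b). In c), we
construct $\omega_t$ and $P_t$. The two estimates are proved in d), and the
proof is completed in e).

\head{a). Statement of the formula}

Let $\GC=G\exp(i{\bf g})$ be the complexification of $G$. Let $(X,\omega,J)$ be
a compact connected K\"ahler manifold of complex dimension $n$, and $E$ a
holomorphic Hermitian vector bundle on $X$. Suppose that $\GC$ acts
holomorphically on $X$ and $E$, and that $G$ preserves both metrics and has an
equivariant moment map $\nu:X\to{\bf g}$, so that
$d\langle\nu,V\rangle=\iota_V\omega$. Suppose also that $Z=\nu^{-1}(0)$ is
nonempty and that $G$ acts freely on it. Put $X_G=Z/G$ and $E_G=(E|_Z)/G$.

\stmt{Assumption 1.1.} {\it There is a constant $C_0$ such that}
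$$|\exp(it\nu(y))\,e|\leq C_0|e|\qquad\hbox{\it for all }
t\geq0,\ y\in X,\ e\in E_y.\eqno(1.1)$$

\stmt{Theorem 1.2.} {\it Under Assumption 1.1, the restriction map defined in b)
is an isomorphism
$$r:H^{0,p}(X,E)^G\longrightarrow H^{0,p}(X_G,E_G)\eqno(1.2)$$
for every $p\geq0$.}

\stmt{Remark 1.3.} The corresponding intermediate step in [Z, Theorem 1.2]
assumes instead a sign condition at the critical points of $|\nu|^2$. We neither
use nor reprove that statement.

\head{b). Restriction to the zero level}

This subsection collects standard facts on K\"ahler quotients (cf.\ [GS]). The
proofs use neither the compactness of $X$ nor Assumption 1.1, which will matter
in c).

The gradient of $\langle\nu,V\rangle$ is $JV$, the generator of the flow
$\exp(isV)$. Hence
$$\frac{d}{ds}\langle\nu(e^{isV}y),V\rangle=|V(e^{isV}y)|^2\geq0.\eqno(1.3)$$
For $z\in Z$, let $H_z=T_zZ\cap JT_zZ$.

\stmt{Lemma 1.4.} {\it The set $X^s=\GC Z$ is open, and $Z/G=X^s/\GC$. The
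projection $\pi:X^s\to X_G$ is a holomorphic principal $\GC$-bundle, and
$\pi^*E_G=E|_{X^s}$. The reduced form $\omega_G$, defined by
$\pi^*\omega_G=\omega$ on $TZ$, is K\"ahler, and
$d\pi:H_z\to T_{\pi(z)}X_G$ is a complex linear isometry.}

\medskip
{\it Proof.} As the action on $Z$ is free, $0$ is a regular value of $\nu$, and
there are orthogonal splittings
$$T_zX=T_zZ\oplus J({\bf g}z),\qquad T_zZ=H_z\oplus{\bf g}z.$$
By the first, the equivariant map $\GC\times_GZ\to X$ is a local diffeomorphism.
If $z$ and $e^{iV}z$ both lie in $Z$, then $V(z)=0$ by (1.3), so $V=0$. The map is
therefore injective, and is a diffeomorphism onto the open set $X^s$. Thus
$\GC$ acts freely and properly on $X^s$ with quotient $Z/G$. This gives the
holomorphic principal bundle, and $E_G=(E|_{X^s})/\GC$. Finally, $d\pi$ maps
$H_z$ isomorphically and complex linearly onto $T_{\pi(z)}X_G$, taking
$\omega|_{H_z}$ to $\omega_G$. $\Box$

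\medskip
Write $\Omega^{0,p}_G$ for smooth $G$-invariant $(0,p)$-forms. Given
$u\in\Omega^{0,p}_G(X^s,E)$, define $ru\in\Omega^{0,p}(X_G,E_G)$ by
$$(ru)(d\pi(w_1),\dots,d\pi(w_p))=u(w_1,\dots,w_p),\qquad
w_j\in H_z^{0,1}.\eqno(1.4)$$
By Lemma 1.4, with the induced metrics on $X_G$ and $E_G$,
$$r\pi^*={\rm id},\qquad |ru|(\pi(z))\leq|u|(z)\quad\hbox{for }z\in Z.\eqno(1.5)$$

\stmt{Proposition 1.5.} {\it One has $r\db=\db r$. If
$u\in\Omega_G^{0,p}(X^s,E)$ is $\db$-closed, then $u=\pi^*ru+\db w$ for some
$w\in\Omega^{0,p-1}_G(X^s,E)$.}

\medskip
{\it Proof.} The bundle $H^{0,1}=T^{0,1}X\cap(TZ\otimes{\bf C})$ on $Z$ is closed
under brackets. So the lifting of $(0,1)$-vector fields from $X_G$ to sections of
$H^{0,1}$ preserves brackets. Cartan's formula for the exterior derivative,
applied in a local holomorphic frame of $E_G$, then gives $r\db=\db r$.

Over a small ball $U\subset X_G$, the manifold $\pi^{-1}(U)\cong U\times\GC$ is
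Stein. By Cartan's Theorem B and averaging over $G$, the complex
$\Omega_G^{0,*}(\pi^{-1}(U),E)$ is exact in positive degrees. Its kernel in
degree $0$ is the space of holomorphic sections of $E_G$ on $U$, because a
$G$-invariant holomorphic function on $\GC$ is constant. Thus $\pi^*$ is a
morphism between two fine resolutions of the sheaf ${\cal O}(E_G)$, and it
induces an isomorphism from $H^{0,*}(X_G,E_G)$ to the cohomology of
$\Omega_G^{0,*}(X^s,E)$. By (1.5), its inverse is induced by $r$. $\Box$

\medskip
For compact $X$, Hodge theory shows that $\Omega_G^{0,*}(X,E)$ has cohomology
$H^{0,*}(X,E)^G$. So $r$ induces the map (1.2).

\head{c). A family of K\"ahler forms and the operators $P_t$}

We first recall the K\"ahler structure of $\GC\cong T^*G$ (cf.\ [H]). Write
$g=ke^{i\xi}$ with $k\in G$ and $\xi\in{\bf g}$. Let
$\theta=\langle\xi,k^{-1}dk\rangle$, so that $\sigma=-d\theta$ is the canonical
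symplectic form of $T^*G$. Extend the inner product complex bilinearly. By its
invariance,
$$\langle\xi,g^{-1}dg\rangle=\theta+i\,d(|\xi|^2/2).$$
The left side has type $(1,0)$, so it equals $i\partial|\xi|^2$, and
$\sigma=i\partial\db|\xi|^2$. Being of type $(1,1)$, nondegenerate, and positive
at $g=1$, the form $\sigma$ is K\"ahler on the connected manifold $\GC$. The
action $h\cdot g=gh^{-1}$ of $G$ preserves $\theta$, and
$\iota_V\theta=-\langle\xi,V\rangle$. Its moment map is therefore $-\xi$.

For $t\geq0$, define a $G$-equivariant map $F_t:X\to X$ by
$$F_t(y)=\exp(it\nu(y))\,y.\eqno(1.6)$$

\stmt{Proposition 1.6.} {\it Each $F_t$ is a diffeomorphism, and
$\omega_t=(F_t^{-1})^*\omega$ is a K\"ahler form on $(X,J)$ cohomologous to
$\omega$.}

\medskip
{\it Proof.} Let $t>0$. Let $\GC$ act on $Y=X\times\GC$ by
$h(y,g)=(hy,gh^{-1})$. The quotient map is
$$m:Y\to X,\qquad m(y,g)=gy.$$
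Give $Y$ the product K\"ahler form $\omega+\sigma/t$. The moment map of $G$ is
then $\nu(y)-\xi/t$. The group $G$ acts freely on its zero set $Z_t$, and
$$s_t(y)=(y,\exp(it\nu(y)))$$
identifies $X$ with $Z_t/G$. By Lemma 1.4 applied to $Y$, the map
$F_t=m\circ s_t$ is a diffeomorphism of $X$ onto an open subset of
$Y/\GC=X$. Since $X$ is compact and connected, this subset is $X$. Thus $Y^s=Y$,
and the K\"ahler quotient of $Y$ is the complex manifold $(X,J)$, with projection
$m$.

The pull-back of the reduced K\"ahler form by $F_t$ is $s_t^*(\omega+\sigma/t)$.
This equals $\omega$, because $\theta$ restricts to zero on the submanifold
$\{k=1\}$. So the reduced form is $\omega_t$. It is cohomologous to $\omega$
since $F_t$ is homotopic to $F_0={\rm id}$. $\Box$

\medskip
Let $\tau:Y\to X$ be the first projection. The quotient of $\tau^*E$ by $\GC$ is
identified with $E$ by $(e,g)\mapsto ge$. For $t>0$, let $r_t$ be the restriction
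map (1.4) of $(Y,\tau^*E)$ along $Z_t$, and set
$$P_t=r_t\tau^*:\Omega_G^{0,p}(X,E)\to\Omega^{0,p}(X,E).\eqno(1.7)$$
We write $|\cdot|_t$ for the pointwise norm given by $\omega_t$ and the original
metric of $E$.

\stmt{Proposition 1.7.} {\it Let $u\in\Omega_G^{0,p}(X,E)$.

{\rm(i)} $\db P_tu=P_t\db u$. If $\db u=0$, then $P_tu-u$ is $\db$-exact.

{\rm(ii)} $|P_tu|_t(F_t(y))\leq C_0|u|(y)$ for all $y\in X$.

{\rm(iii)} If $v\in\Omega^{0,p}(X_G,E_G)$ and $\chi\in C_c^\infty(X^s)$ is
$G$-invariant, then $P_t(\chi\,\pi^*v)=(\chi\circ F_t^{-1})\,\pi^*v$.}

\medskip
{\it Proof.} (i) Apply Proposition 1.5 to $Y$. It gives the first assertion, and
shows that $\tau^*u=m^*P_tu+\db w$ on $Y$ if $\db u=0$. Restrict this identity to
$X\times\{1\}$, where $\tau$ and $m$ are both the identity.

(ii) The norm of $\tau^*u$ at $s_t(y)$ is $|u|(y)$. By (1.5), this bounds the
norm of $P_tu$ at $F_t(y)$, taken with respect to $\omega_t$ and the reduced
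metric on $E$. For the reduced metric on $E_{F_t(y)}$, the map
$\exp(it\nu(y)):E_y\to E_{F_t(y)}$ is an isometry. By (1.1), the original norm on
$E_{F_t(y)}$ is at most $C_0$ times the reduced one.

(iii) On $X^s\times\GC=m^{-1}(X^s)$ we have $\pi\circ\tau=\pi\circ m$. Hence
$\tau^*(\chi\,\pi^*v)=(\chi\circ\tau)\,m^*\pi^*v$. Now use $r_tm^*={\rm id}$.
Outside $X^s$ both sides of (iii) vanish. $\Box$

\head{d). Two estimates}

All $L^q$ norms below refer to the fixed metrics on $X$ and $E$ and to the
measure $\omega^n$. The first estimate is the main point of the proof.

\stmt{Proposition 1.8.} {\it For all $u\in\Omega_G^{0,p}(X,E)$ and $t>0$,}
$$\|P_tu\|_{L^2}^2\leq\binom np\,C_0^2\,\sup_X|u|^2\int_X\omega^n.\eqno(1.8)$$

{\it Proof.} At a given point, choose a unitary coframe for $\omega$ in which
$\omega_t$ is diagonal, with eigenvalues $\lambda_1,\dots,\lambda_n>0$. Put
$\lambda_I=\prod_{j\in I}\lambda_j$. A $(0,p)$-form $\alpha$ with components
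$\alpha_I$ has $|\alpha|_t^2=\sum_I|\alpha_I|^2/\lambda_I$, so
$|\alpha_I|^2\leq\lambda_I|\alpha|_t^2$. Summing over $|I|=p$ gives
$$|\alpha|^2\,\omega^n\leq|\alpha|_t^2\sum_{|I|=p}\lambda_I\,\omega^n
=\binom np|\alpha|_t^2\;\omega_t^p\wedge\omega^{n-p}.$$
Take $\alpha=P_tu$, use Proposition 1.7(ii), and integrate. By Proposition 1.6
and Stokes' formula,
$\int_X\omega_t^p\wedge\omega^{n-p}=\int_X\omega^n$. $\Box$

\medskip
Next put $\nu_t=\nu\circ F_t^{-1}$. Since $F_t$ is equivariant, $\nu_t$ is a moment
map for $\omega_t$.

\stmt{Proposition 1.9.} {\it One has
$\int_0^\infty\|\nu_t\|_{L^2}^2\,dt<\infty$. In particular, there is a sequence
$t_j\to\infty$ such that $\nu_{t_j}\to0$ almost everywhere.}

\medskip
{\it Proof.} Let $f_t=|\nu_t|^2/2$, and let $W_t(x)$ be the value at $x$ of the
vector field generated by $\nu_t(x)\in{\bf g}$. Then
$\iota_{W_t}\omega_t=df_t$. As $\omega_t$ has type $(1,1)$, it follows that
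$\iota_{JW_t}\omega_t=-df_t\circ J=d^cf_t$, where $dd^c=2i\partial\db$. By (1.6),
the isotopy $F_t$ has velocity field $JW_t$. Differentiating
$F_t^*\omega_t=\omega$ therefore gives $\partial_t\omega_t=-dd^cf_t$, the usual
variation formula (cf.\ [Do]). Thus
$$\omega_t=\omega-dd^c\varphi_t,\qquad\varphi_t=\int_0^tf_s\,ds.\eqno(1.9)$$
Since $\omega_t>0$, taking the trace yields $\Delta\varphi_t\leq n$, where
$\Delta={\rm div}\,{\rm grad}$ for the metric $\omega$.

Fix $z\in Z$. Every $F_s$ fixes $z$, so $\varphi_t(z)=0$. Let $K\in L^1(X)$ be a
Green function of $-\Delta$ with pole $z$, made nonnegative by adding a constant.
Green's formula gives
$$\frac{\int_X\varphi_t\,\omega^n}{\int_X\omega^n}
=\varphi_t(z)+\int_XK\,\Delta\varphi_t\,\omega^n\leq n\int_XK\,\omega^n.$$
The right side does not depend on $t$, which proves the first assertion. So
$\nu_t\to0$ in $L^2$ along some sequence $t\to\infty$, and almost everywhere
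along a subsequence. $\Box$

\stmt{Corollary 1.10.} {\it If $u\in\Omega^{0,p}_G(X,E)$ vanishes near $Z$, then
$P_{t_j}u\to0$ in $L^1$.}

\medskip
{\it Proof.} By compactness, $u$ vanishes on $\{|\nu|<\delta\}$ for some
$\delta>0$. By Proposition 1.7(ii), $P_{t_j}u$ vanishes outside
$A_j=\{|\nu_{t_j}|\geq\delta\}$. Hence
$\|P_{t_j}u\|_{L^1}\leq{\rm vol}(A_j)^{1/2}\|P_{t_j}u\|_{L^2}$. The first factor
tends to $0$ by Proposition 1.9, and the second is bounded by Proposition 1.8.
$\Box$

\head{e). Proof of Theorem 1.2}

Fix a $G$-invariant function $\chi\in C_c^\infty(X^s)$ with $0\leq\chi\leq1$ and
$\chi=1$ near $Z$.

\medskip
{\it Injectivity.} Let $u\in\Omega_G^{0,p}(X,E)$ be $\db$-closed, with $ru$ exact.
By Proposition 1.5, $u=\db w$ on $X^s$ for some invariant $w$. Then
$u'=u-\db(\chi w)$ vanishes near $Z$. The forms $P_{t_j}u'$ are cohomologous to
$u$ by Proposition 1.7(i), and they tend to $0$ in $L^1$ by Corollary 1.10. So $u$
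is orthogonal to every harmonic form, and is therefore exact.

\medskip
{\it Surjectivity.} Let $v\in\Omega^{0,p}(X_G,E_G)$ be $\db$-closed. Let $\alpha$
be $\pi^*v$, extended by zero outside $X^s$. The form $u=\chi\alpha$ is smooth and
invariant, and $\db u$ vanishes near $Z$. By Proposition 1.7(iii),
$$P_{t_j}u=\chi_j\alpha,\qquad\chi_j=\chi\circ F_{t_j}^{-1}.$$
By Proposition 1.9, $\chi_j\to1$ almost everywhere. Fatou's lemma and (1.8) show
that $\alpha\in L^2$, and then $P_{t_j}u\to\alpha$ in $L^2$ by dominated
convergence. Moreover $\db P_{t_j}u=P_{t_j}\db u\to0$ in $L^1$ by Corollary 1.10.
Hence $\db\alpha=0$ on all of $X$, in the sense of distributions.

The Hodge decomposition now reads $\alpha=h+\db w$, where $h$ is harmonic,
$w=\db^*{\cal G}\alpha$, and ${\cal G}$ is the Green operator of the Dolbeault
Laplacian. Both $h$ and $w$ are invariant. By elliptic regularity $w$ is smooth on
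$X^s$, since $\alpha$ is. Applying $r$ gives $v=rh+\db rw$. Thus the class of $v$
is the image of the class of $h$. $\Box$

\head{\S 2. Proof of Theorems 0.1 and 0.2}

Both theorems follow from Theorem 1.2 on $M\times{\cal O}_a$. We check Assumption
1.1 for $L$ in a), and treat the trivial bundle in b).

\head{a). Proof of Theorem 0.1}

As $M$ is compact, the action of $G$ on $M$ and $L$ extends to a holomorphic
action of $\GC$ [GS, Sects.\ 4, 5]. By (0.1), $V\in{\bf g}$ acts on the total space
of $L$ by its horizontal lift plus $2\pi i\langle\mu,V\rangle$ times the Euler
field. Multiplying by $i$, we find that for $0\neq\ell\in L_x$,
$$\frac{d}{dt}\log|e^{itV}\ell|=-2\pi\langle\mu(e^{itV}x),V\rangle.$$
By (1.3), the right side is nonincreasing in $t$. Consequently
$$\langle\mu(x),V\rangle\geq0\quad\Longrightarrow\quad
|e^{itV}\ell|\leq|\ell|\quad\hbox{for all }t\geq0.\eqno(2.1)$$

The next lemma is a form of the classical argument of Kempf and Ness [KN].

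\stmt{Lemma 2.1.} {\it There are $\varepsilon>0$ and $C\geq1$ such that
$|g\ell|\leq C|\ell|$ whenever $g\in\GC$, $\ell\in L_x$ and
$|\mu(x)|<\varepsilon$.}

\medskip
{\it Proof.} By compactness, it suffices to prove such a bound for $x$ near a
given point $x_0\in\mu^{-1}(0)$. By Kodaira's theorem, some power $L^N$, $N>0$, is
generated by its sections. Evaluation defines a $\GC$-equivariant map
${\rm ev}:L^{-N}\to H^0(M,L^N)^*$, linear on fibers, with
$|{\rm ev}(\lambda)|\geq c|\lambda|$ for some $c>0$.

Take $0\neq\lambda\in L^{-N}_{x_0}$. By (2.1) and $\GC=G\exp(i{\bf g})$, we have
$|g\lambda|\geq|\lambda|$ for all $g\in\GC$. So $0$ is not in the closure of the
orbit of ${\rm ev}(\lambda)$, which is also its Zariski closure. In a
representation of a reductive group, disjoint invariant closed subvarieties are
separated by an invariant polynomial [MFK, Chap.\ 1, Corollary 1.2]. Hence some
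invariant homogeneous polynomial of degree $d>0$ is nonzero at ${\rm ev}(\lambda)$.
Its composition with ${\rm ev}$ is a $\GC$-invariant holomorphic section $s$ of
$L^{Nd}$ with $s(x_0)\neq0$. For $x$ near $x_0$ and $0\neq\ell\in L_x$,
$$\left(\frac{|g\ell|}{|\ell|}\right)^{Nd}=\frac{|s(gx)|}{|s(x)|}
\leq\frac{2\max_M|s|}{|s(x_0)|}.\qquad\Box$$

Put ${\bf O}=\{a:|a|<\varepsilon\}$, and let $a\in{\bf O}$ be as in Theorem 0.1.
The orbit ${\cal O}_a$ is a flag manifold of $\GC$. Give it the invariant K\"ahler
structure whose moment map is $b\mapsto-b$. Then $X=M\times{\cal O}_a$ is a compact
connected K\"ahler manifold, with moment map
$$\nu(x,b)=\mu(x)-b.$$
Its zero set is identified with $\mu^{-1}({\cal O}_a)$. Let $E$ be the pull-back of
$L$ to $X$. Then $X_G=M_{G,a}$ and $E_G=L_{G,a}$, with their canonical holomorphic
structures, as in [Z, Sect.\ 2].

We check Assumption 1.1 at $(x,b)\in X$. If $|\mu(x)|\geq|a|=|b|$, then
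$$\langle\mu(x),\nu(x,b)\rangle\geq|\mu(x)|^2-|\mu(x)|\,|b|\geq0,$$
and (2.1) gives (1.1) with constant $1$. If $|\mu(x)|<|a|$, Lemma 2.1 gives (1.1)
with constant $C$. By Theorem 1.2,
$$H^{0,p}(M\times{\cal O}_a,E)^G\cong H^{0,p}(M_{G,a},L_{G,a}).\eqno(2.2)$$
A flag manifold has $H^{0,0}={\bf C}$ and $H^{0,j}=0$ for $j>0$. By the K\"unneth
formula, the left side of (2.2) is $H^{0,p}(M,L)^G$. This proves Theorem 0.1.
$\Box$

\head{b). Proof of Theorem 0.2}

Take $X=M\times{\cal O}_a$ as above, now with no condition on $|a|$, and let $E$ be
the trivial line bundle. Assumption 1.1 holds with $C_0=1$. Theorem 1.2 and the
K\"unneth formula give $H^{0,p}(M,{\bf C})^G\cong H^{0,p}(M_{G,a},{\bf C})$. The
connected group $G$ acts trivially on the de Rham cohomology of $M$, and hence on
its Hodge summand $H^{0,p}(M,{\bf C})$. This proves Theorem 0.2. $\Box$

\stmt{Remark 2.2.} If freeness is dropped, the stabilizers on
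$\mu^{-1}({\cal O}_a)$ are still finite, and both theorems hold for orbifold
Dolbeault cohomology. Only Subsection 1b) changes. There $\pi$ is locally of the
form $\GC\times_\Gamma U\to U/\Gamma$, with $\Gamma\subset G$ finite and $U$ a
ball, and in Proposition 1.5 one works on $\GC\times U$ and averages over $\Gamma$
as well. The action on $X\times\GC$ used in Subsection 1c) is always free.

\head{References}

{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BHKMN] T. Baier, J. Hilgert, O. Kaya, J. M. Mour\~ao and J. P. Nunes,
Quantization in fibering polarizations, Mabuchi rays and geometric Peter--Weyl
theorem. arXiv:2301.10853.

[Br] M. Braverman, Cohomology of the Mumford quotient. In {\it Quantization of
Singular Symplectic Quotients}, Progr. Math. 198, Birkh\"auser, 2001.
arXiv:math/9809146.

[C] J. Cheeger, Some examples of manifolds of nonnegative curvature.
{\it J. Differential Geom.} 8 (1973), 623--628.

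[Di] T.-C. Dinh, Suites d'applications m\'eromorphes multivalu\'ees et courants
laminaires. {\it J. Geom. Anal.} 15 (2005), 207--227.

[Do] S. K. Donaldson, Symmetric spaces, K\"ahler geometry and Hamiltonian
dynamics. In {\it Northern California Symplectic Geometry Seminar}, Amer. Math.
Soc., 1999, 13--33.

[GS] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of
group representations. {\it Invent. Math.} 67 (1982), 515--538.

[H] B. C. Hall, Phase space bounds for quantum mechanics on a compact Lie group.
{\it Comm. Math. Phys.} 184 (1997), 233--250.

[HL] F. R. Harvey and H. B. Lawson, Finite volume flows and Morse theory.
{\it Ann. of Math.} 153 (2001), 1--25.

[KN] G. Kempf and L. Ness, The length of vectors in representation spaces.
Lecture Notes in Math. 732, Springer, 1979, 233--243.

[LW] N. C. Leung and D. Wang, Geodesic rays in the space of K\"ahler metrics with
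$T$-symmetry. arXiv:2211.05324.

[MFK] D. Mumford, J. Fogarty and F. Kirwan, {\it Geometric Invariant Theory},
3rd ed. Springer, 1994.

[MN] J. M. Mour\~ao and J. P. Nunes, On complexified analytic Hamiltonian flows and
geodesics on the space of K\"ahler metrics. {\it Int. Math. Res. Not.} (2015).
arXiv:1310.4025.

[T] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152
(2000), 1--43.

[TZ1] Y. Tian and W. Zhang, An analytic proof of the geometric quantization
conjecture of Guillemin--Sternberg. {\it Invent. Math.} 132 (1998), 229--259.

[TZ2] Y. Tian and W. Zhang, Holomorphic Morse inequalities in singular reduction.
{\it Math. Res. Lett.} 5 (1998), 345--352.

[W] C. Woodward, Moment maps and geometric invariant theory. {\it Les cours du
C.I.R.M.} 1 (2010), 121--166.

[Z] W. Zhang, Holomorphic quantization formula in singular reduction.
{\it Commun. Contemp. Math.} 1 (1999), 281--293.
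}

\end{document}
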